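\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ds}{\slashed{\partial}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Gaugeon Formalism for the Interacting\\[4pt]
Spin-3/2 Gauge Field of Supergravity}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a gaugeon formalism for $N=1$ supergravity to all orders in the
gravitational coupling. A local $q$-number gauge transformation shifts the
gauge parameter by any amount and commutes with the BRST transformation. For
every value of the parameter, the perturbative Green functions of the usual
fields are exactly those of the standard linear gauge. The construction
applies to irreducible gauge theories whose algebra closes off shell,
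including Yang-Mills theory. It uses an infinite sequence of gaugeon fields,
and we prove that no finite system of local gaugeon equations can replace
this sequence.
\end{abstract}

\section{Introduction}

Covariant quantization of a gauge theory \cite{KO} gives a separate operator
theory for each value of the gauge parameter. The gaugeon formalism of
Yokoyama \cite{Y}, in its BRST symmetric form \cite{QED}, unites these
theories by adding unphysical fields. In electrodynamics it has two
properties.
\begin{itemize}
\item[(i)] A local field transformation, which commutes with the BRST
transformation, shifts the gauge parameter continuously.
\item[(ii)] At every value of the parameter, the usual fields have the Green
functions of the standard formalism.
\end{itemize}
Endo and Koseki \cite{EK} obtained such a formalism for the Rarita-Schwinger
field, either free or in a fixed Ricci flat background. Similar constructions
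have been given for two-form fields \cite{AEM} and for metric
perturbations \cite{U}.

For a non-Abelian gauge algebra, (i) and (ii) have to our knowledge not been
achieved together. The Yang-Mills formalisms of Yokoyama and of Yokoyama,
Takeda and Monda \cite{YM}, with their BRST versions \cite{KSE}, satisfy (i).
Their gauge conditions, however, are nonlinear in the fields once the gaugeon
is included, and (ii) fails. In the first of them the free propagator already
differs from the standard one, and in the second the full propagator does
\cite{KSE}. The work closest to ours is that of Sakoda \cite{S}. His
Yang-Mills theory contains standard gauges, but only two: the Landau gauge
and one other. Saito, Endo and Miura \cite{SEM} removed this restriction in
the Abelian case. A related use of an auxiliary field to reach the Landau
gauge underlies the non-Abelian Landau-Khalatnikov-Fradkin transformations
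of Ref.~\cite{LKF}.

In this paper we obtain both (i) and (ii) for the gravitino of $N=1$
supergravity, with dynamical gravity and all interactions included. The proof
uses only the off-shell BRST algebra, so it also covers Yang-Mills theory and
Einstein gravity. At zero coupling we recover the Type I and Type II theories
of Ref.~\cite{EK}. The new ingredient is an infinite sequence of gaugeons,
each of which cancels the variation left over by the previous one. Any given
Green function involves only finitely many of them. We also prove that
finitely many local gaugeon equations cannot shift the standard gauge
condition continuously.

In \S2 we describe the standard formalism and list the assumptions. In \S3 we
give the Lagrangian and prove (i). Section 4 proves (ii) and shows how all the
standard gauges are contained in one theory. Section 5 shows that infinitely
many gaugeons are needed, and \S6 contains further comments.

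\section{Standard formalism}

We use four-dimensional $N=1$ supergravity with the minimal auxiliary fields
\cite{aux}. The vierbein is $e_{a\mu}=\eta_{a\mu}+\kappa h_{a\mu}$, and
$\varphi$ denotes $h_{a\mu}$, the Majorana gravitino $\psi_\mu$ and the
auxiliary fields. The parameters of general coordinate, local Lorentz and
local supersymmetry transformations are collected in
$u=(\xi_a,\omega_{ab},\theta)$. The gauge variation of $\varphi$ is
\begin{equation}
 R(u)=R_0(u)+\kappa R_1(\varphi,u)+O(\kappa^2).
\end{equation}
Its explicit form is needed only in \S5, and only through the terms displayed
in
\begin{align}
 R(u)h_{a\mu}&=\partial_\mu\xi_a+\omega_{a\mu}
    +\kappa\, c_0\,\bar\theta\gamma_a\psi_\mu+\cdots,\nonumber\\
 R(u)\psi_\mu&=\partial_\mu\theta
    +\kappa\left(\xi^\nu\partial_\nu\psi_\mu+\partial_\mu\xi^\nu\psi_\nu
    +\tfrac14\omega_{ab}\gamma^{ab}\psi_\mu\right)+\cdots .
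 \label{R}
\end{align}
Here $c_0\neq0$ is a normalization constant. The terms of order $\kappa$
omitted from the first line contain no spinors. Those omitted from the second
are products of $\theta$ and a bosonic field.

With the auxiliary fields the gauge algebra closes off shell. The BRST
transformation
\begin{equation}
 s\varphi=R(c),\qquad sc=\kappa f(c,c),\qquad sc_*=B,\qquad sB=0
 \label{s}
\end{equation}
then satisfies $s^2=0$ without use of the field equations \cite{aux,PvN}.
Here $c$ and $c_*$ are the Faddeev-Popov (FP) ghosts, $B$ is the multiplier,
and $f$ contains the field dependent structure functions. All derivations act
from the left and commute with $\partial_\mu$. In an expression linear in a
gauge parameter, the parameter is understood to stand on the left.

We take the linear gauge functions
\begin{equation}
 F(\varphi)=\left(\partial^\mu h_{(\mu\nu)}-\tfrac12\partial_\nu h^\mu{}_\mu,
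   \ \ h_{[ab]},\ \ \ds\,\gamma^\mu\psi_\mu\right),
 \label{F}
\end{equation}
with constant $\gamma$ matrices. The variation of $F$ along $R(u)$ defines the
FP operator, $\Delta u$. At $\kappa=0$ it is
\begin{equation}
 \Delta_0u=\left(\tfrac12\Box\xi_\nu,\ \
   \omega_{ab}+\partial_{[b}\xi_{a]},\ \ \Box\theta\right).
 \label{D0}
\end{equation}
The standard Lagrangian with gauge parameter $a$ is
\begin{equation}
 \cL_{\rm st}(a)=\cL_{\rm cl}(\varphi)
   +s\left[c_*\cdot F+\tfrac12\,c_*\cdot(M_0+aM)B\right].
 \label{Lst}
\end{equation}
The dot contracts the gauge indices, with Majorana conjugation for spinors.
The operators $M_0$ and $M$ are field independent and graded symmetric, and
$M_0$ contains any gauge parameters that are kept fixed. For the gravitino
parameter, $M=-i\ds$ on the spinor component of $B$ and $M=0$ on the others.
The spinor part of (\ref{Lst}) at $\kappa=0$ is then the Hata-Kugo Lagrangian
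\cite{HK} used in Ref.~\cite{EK}, with a factor $i$ absorbed in $c$.

Sections 3 and 4 use only the following facts.
\begin{itemize}
\item[(A1)] The transformation (\ref{s}) satisfies $s^2=0$, and
$s\cL_{\rm cl}$ is a total derivative.
\item[(A2)] $R$, $f$ and $\kappa F$ depend on $\kappa$ and $\varphi$ only
through $\kappa\varphi$, and $F(0)=0$.
\item[(A3)] $\Delta_0$ and the quadratic part of $\cL_{\rm st}$ are invertible
at generic momentum.
\end{itemize}
The results of those sections hold for any gauge theory, any local $F$ and
any $M_0$, $M$ with these properties.

It is convenient to put
\begin{equation}
 \kappa=\lambda^2 .
\end{equation}
A \emph{local expression} is a formal power series in $\lambda$ whose
coefficients are polynomials in the fields and their derivatives.

\section{Gaugeon formalism}

For each $n=1,2,\dots$ we introduce gaugeon fields $Y_n,Y_{*n}$ and their FP
ghosts $K_n,K_{*n}$. We call $n$ the \emph{level}. The fields $Y_n$, $Y_{*n}$,
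$K_n$ and $K_{*n}$ have the indices and statistics of $u$, $B$, $c$ and $c_*$,
respectively, and
\begin{equation}
 sY_n=K_n,\qquad sK_n=0,\qquad sK_{*n}=Y_{*n},\qquad sY_{*n}=0 .
 \label{sY}
\end{equation}
We also write $K_{*0}=c_*$ and $Y_{*0}=B$, and we put $\lambda_0=1$ and
$\lambda_n=\lambda$ for $n\ge1$.

Define an even derivation $\delta$ on expressions in $\varphi$ and the $Y_n$ by
\begin{equation}
 \delta\varphi=R(Y_1),\qquad \delta Y_n=\lambda Y_{n+1},
 \label{d1}
\end{equation}
and a sequence of gauge functions by
\begin{equation}
 F_0=F,\qquad \delta F_n=\lambda_nF_{n+1}.
 \label{Fn}
\end{equation}
Lemma \ref{lem1} below shows that no negative powers of $\lambda$ arise. Our
Lagrangian is
\begin{equation}
 \cL(\alpha)=\cL_{\rm cl}+s\Psi(\alpha),\qquad
 \Psi(\alpha)=\sum_{n=0}^\infty K_{*n}\cdot F_n
      +\tfrac12\,c_*\cdot M_0B+\Theta(\alpha),
 \label{L}
\end{equation}
where $\Theta$ is one of
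\begin{align}
 \Theta_{\rm I}&=\tfrac{\varepsilon}{2}(K_{*1}+\alpha c_*)\cdot
       M(Y_{*1}+\alpha B), & a(\alpha)&=\varepsilon\alpha^2,\nonumber\\
 \Theta_{\rm II}&=\tfrac12(K_{*1}+\alpha c_*)\cdot MB,
       & a(\alpha)&=\alpha,
 \label{Theta}
\end{align}
with $\varepsilon=\pm1$. In both cases
\begin{equation}
 s\Theta=\tfrac12\,a(\alpha)\,B\cdot MB
   +(\text{terms $Y_{*1}\cdot MB$ and $Y_{*1}\cdot MY_{*1}$}).
 \label{sTheta}
\end{equation}
We treat the two types together.

\subsection{Field equations and propagators}

\begin{lemma}\label{lem1}
For $n\geq1$,
\begin{equation}
 F_n=\Delta Y_n+P_n ,
 \label{tri}
\end{equation}
where $P_1=0$ and $P_n$ is a local expression of order $\lambda$ or higher.
Each monomial of $P_n$ contains at least two fields $Y_j$, and their levels add
up to $n$.
\end{lemma}

\begin{proof}
Let $\cal A$ be the algebra of local expressions in $\kappa\varphi$ and the
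$Y_j$. By (A2), $\delta(\kappa\varphi)=\lambda^2R(Y_1)\in\lambda^2\cal A$.
Together with $\delta Y_j=\lambda Y_{j+1}$, this gives
$\delta{\cal A}\subset\lambda\cal A$. The coefficients of $\Delta$ depend only
on $\kappa\varphi$, so those of $\delta\Delta$ lie in $\lambda^2\cal A$ and are
linear in $Y_1$.

By definition $F_1=\Delta Y_1$. If (\ref{tri}) holds with
$P_n\in\lambda\cal A$, then it holds for $n+1$ with
\[
 P_{n+1}=\lambda^{-1}\left[(\delta\Delta)Y_n+\delta P_n\right]
   \in\lambda{\cal A}.
\]
The last statement follows because $\delta$ raises the sum of the levels by
one and never lowers the number of $Y$'s.
\end{proof}

In particular, $P_n$ contains only levels below $n$. For the gauge (\ref{F}),
the first of these terms is
$P_2=\lambda F\big(R_1(R_0(Y_1),Y_1)\big)+O(\lambda^3)$.

At $\lambda=0$ we have $F_n=\Delta_0Y_n$, so the levels $n\ge2$ decouple. The
spinor part of what remains is the Type I or Type II Lagrangian of
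Ref.~\cite{EK}.

Variation of the $Y_{*n}$ gives the gaugeon equations
\begin{equation}
 \Delta Y_1=J,\qquad \Delta Y_n=-P_n\quad(n\ge2),
 \label{eom}
\end{equation}
where $J=-\varepsilon M(Y_{*1}+\alpha B)$ for Type I and $J=-\frac12MB$ for
Type II. They can be solved successively in $n$.

For perturbation theory we take as the free Lagrangian the quadratic part of
$\cL_{\rm st}(a(\alpha))$ plus $\sum_{n\geq1}s(K_{*n}\cdot\Delta_0Y_n)$. The
only new propagators are $\vev{Y_nY_{*n}}$ and $\vev{K_nK_{*n}}$. Both are
given by $\Delta_0^{-1}$ with the Feynman prescription. The terms of
(\ref{sTheta}) containing $Y_{*1}$ are treated as two-point vertices. Each of
these has a $Y_{*1}$ leg, which must end on an external operator or on a
vertex of positive order in $\lambda$. Their number is therefore bounded at
each order.

\subsection{BRST symmetry}

The transformation (\ref{s}), (\ref{sY}) is nilpotent. By (A1) and (\ref{L})
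it leaves $\cL$ invariant up to a total derivative. We denote its charge by
$Q_{\rm B}$ and define, following Kugo and Ojima \cite{KO},
\begin{equation}
 \cV_{\rm phys}=\ker Q_{\rm B},\qquad
 {\cal H}_{\rm phys}=\ker Q_{\rm B}/\,{\rm Im}\,Q_{\rm B}.
\end{equation}

Let $W_N$ be the action obtained by stopping the sum in (\ref{L}) at
$n=N\ge1$. By Lemma \ref{lem1} it contains no level above $N$. It is a local,
BRST invariant action with finitely many fields. We write $W_0$ for the
standard action with $a=a(\alpha)$.

\subsection{$q$-number gauge transformation}

To extend $\delta$ to all the fields, we introduce an odd derivation $\rho$ by
\begin{equation}
 \rho c=Y_1,\qquad \rho K_n=\lambda Y_{n+1},\qquad
 \rho Y_{*n}=-\lambda_{n-1}K_{*\,n-1}\qquad(n\ge1),
 \label{rho}
\end{equation}
with $\rho=0$ on the other fields. As in Cartan's formula for the Lie
derivative, we put
\begin{equation}
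 \delta=s\rho+\rho s .
 \label{cartan}
\end{equation}
This reproduces (\ref{d1}) and gives
\begin{align}
 &\delta c=K_1+\kappa\,\rho f(c,c),\qquad \delta K_n=\lambda K_{n+1},\qquad
  \delta B=\delta c_*=0,\nonumber\\
 &\delta Y_{*n}=-\lambda_{n-1}Y_{*\,n-1},\qquad
  \delta K_{*n}=-\lambda_{n-1}K_{*\,n-1}.
 \label{d2}
\end{align}
The $q$-number gauge transformation of any field $\Phi$ is
\begin{equation}
 \hat\Phi=U_\tau\Phi,\qquad U_\tau=e^{\tau\delta}.
\end{equation}
At $\lambda=0$ its spinor part is the transformation of Ref.~\cite{EK}:
\[
 \hat\psi_\mu=\psi_\mu+\tau\partial_\mu Y_1,\quad \hat c=c+\tau K_1,\quad
 \hat Y_{*1}=Y_{*1}-\tau B,\quad \hat K_{*1}=K_{*1}-\tau c_* .
\]

\begin{theorem}\label{th1}
For every real $\tau$, $\hat\Phi$ is a local expression, polynomial in $\tau$
at each order in $\lambda$. The transformations satisfy
$U_\tau U_{\tau'}=U_{\tau+\tau'}$ and $sU_\tau=U_\tau s$, and
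\begin{equation}
 \cL(\hat\Phi,\alpha+\tau)=\cL(\Phi,\alpha)+\text{total derivative}.
 \label{form}
\end{equation}
\end{theorem}

\begin{proof}
Write $\delta=\sum_j\lambda^j\delta_j$. Let $\nu$ be the number of factors
$\varphi$, $c$, $Y_{*1}$, $K_{*1}$ in a monomial. By (\ref{d1}), (\ref{d2}) and
(A2), $\delta_0$ lowers $\nu$ by one, and $\delta_j$ with $j\geq1$ raises it by
at most $j$. At order $\lambda^k$, therefore, $\delta^m$ annihilates the
monomial when $m>\nu+2k$. The exponential series terminates at each order, and
$U_\tau$ is a one-parameter group of automorphisms of the local expressions.
It commutes with $s$ because $s\delta=s\rho s=\delta s$.

The combinations $K_{*1}+\alpha c_*$ and $Y_{*1}+\alpha B$ are annihilated by
$\partial_\alpha+\delta$, and so are $c_*$ and $B$. Hence
$(\partial_\alpha+\delta)\Theta=0$, and (\ref{Fn}) and (\ref{d2}) give
\begin{equation}
 (\partial_\alpha+\delta)\Psi
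 =\sum_{n\ge0}\lambda_nK_{*n}\cdot F_{n+1}
  -\sum_{n\ge1}\lambda_{n-1}K_{*\,n-1}\cdot F_n=0 .
 \label{tele}
\end{equation}
It follows that $U_\tau\Psi(\alpha+\tau)$ is independent of $\tau$. This
identity holds coefficient by coefficient, and no convergence question arises.
Indeed, at order $\lambda^k$ the coefficient of $K_{*m}$ receives
contributions only from the terms $m\le n\le m+k+1$ of the sum in (\ref{L}).

Finally, $\rho\cL_{\rm cl}=0$, so $\delta\cL_{\rm cl}=\rho s\cL_{\rm cl}$ is a
total derivative. Applying $s$ to $U_\tau\Psi(\alpha+\tau)=\Psi(\alpha)$ now
gives (\ref{form}).
\end{proof}

The cancellation in (\ref{tele}) is of the kind known in algebra as the
Eilenberg swindle. Since $s$ commutes with $U_\tau$, the same charge generates
the BRST transformation of $\Phi$ and of $\hat\Phi$. Thus
$\widehat Q_{\rm B}=Q_{\rm B}$, and neither $\cV_{\rm phys}$ nor
${\cal H}_{\rm phys}$ is changed.

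\section{Gauge structure of the Green functions and the Fock space}

Let $O$ be a product of local expressions at arbitrary points. We write
$\vev{O}_\alpha$ for its Green function in our theory, and
$\vev{O}^{\rm st}_a$ for that in the standard formalism.

Loop integrals need a regularization. We make the customary assumption that it
preserves the BRST Ward identity and the invariance of the functional integral
under linear shifts of the fields, and that it treats the loops of $Y_n$ and
$K_n$ alike. At tree level no such assumption is needed. Parts (a) and (b)
below hold already for the Feynman integrands.

\begin{theorem}\label{th2}
The following statements hold to all orders in $\lambda$.
\begin{itemize}
\item[\rm(a)] If $O$ contains no level above $N$, its Green function is the
same for all the actions $W_{N'}$ with $N'\ge N$. This common value defines
$\vev{O}_\alpha$.
\item[\rm(b)] If $O$ contains only $\varphi,B,c,c_*$, then
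$\vev{O}_\alpha=\vev{O}^{\rm st}_{a(\alpha)}$.
\item[\rm(c)] For every $O$ and every real $\tau$,
$\vev{U_\tau O}_\alpha=\vev{O}_{\alpha+\tau}$.
\end{itemize}
\end{theorem}

An operator such as $U_\tau O$ contains finitely many levels at each order in
$\lambda$, so (a) defines its Green function order by order. The proof rests
on the following lemma.

\begin{lemma}\label{lem2}
Consider an action
\[
 W=W'+\int\left\{s\left[K_{*N}\cdot(AY_N+b)\right]+Z\right\}.
\]
Suppose that $W'$, the differential operator $A=\Delta_0+O(\lambda)$ and $b$
contain no field of level $N$. Suppose also that each term of $Z$ contains
$Y_{*N}$ but neither $Y_N$ nor $K_N$. Then $W$ and $W'$ give the same Green
function for every $O$ that contains no field of level $N$.
\end{lemma}

\begin{proof}
We omit the index $N$. The terms of level $N$ have the forms
\[
 Y_*\cdot AY,\quad K_*\cdot AK,\quad K_*\cdot(sA)Y,\quad
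 Y_*\cdot b,\quad K_*\cdot sb,\quad Z,
\]
where the sign from moving $s$ past $K_*$ has been absorbed in $K_*$. Each has
at least one starred leg and at most one unstarred leg of level $N$. Each
propagator of this level joins a starred leg to an unstarred one, and $O$
supplies no such legs. Only vertices with exactly one leg of each kind can
therefore occur, and the lines of level $N$ form closed loops.

The vertex $K_*\cdot(sA)Y$ joins a $Y$ line to a $K$ line. It cannot lie on a
closed loop, because there is no vertex with legs $Y_*$ and $K$. Every loop
thus consists of $Y$ lines only or of $K$ lines only. A loop with $j$ vertices
is a supertrace of $[\Delta_0^{-1}(A-\Delta_0)]^j$ in both cases. The
components of $Y$ and $K$ have opposite statistics, so the two supertraces
cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $N\ge2$ we apply Lemma \ref{lem2} with $W'=W_{N-1}$, $A=\Delta$, $b=P_N$
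and $Z=0$. For $N=1$ we take $W'=W_0$, $A=\Delta$, $b=0$, and for $Z$ the terms
of (\ref{sTheta}) containing $Y_{*1}$. Removing the levels one at a time from
the top proves (a) and (b).

For (c), first let $O$ be independent of $\alpha$ and contain only levels
below some $N\ge2$. Let $\rho'$ be the derivation (\ref{rho}) on the fields of
$W_N$, modified by $\rho'K_N=0$, and put $\delta'=s\rho'+\rho's$. Then
$\delta'O=\delta O$. By Lemma \ref{lem1}, $\delta'F_n=\delta F_n$ for $n<N$,
while
\[
 \delta'F_N=\delta F_N-\lambda\Delta Y_{N+1}=\lambda P_{N+1}.
\]
The calculation (\ref{tele}) now leaves one term:
\begin{equation}
 (\partial_\alpha+\delta')W_N=\lambda\Xi,\qquad
 \Xi=\int s\,(K_{*N}\cdot P_{N+1}).
 \label{rem}
\end{equation}

The levels in a monomial of $P_{N+1}$ add up to $N+1<2N$. Hence $P_{N+1}$ is at
most linear in $Y_N$, and Lemma \ref{lem2} applies to $W_N+\sigma\Xi$ for every
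constant $\sigma$. Differentiating at $\sigma=0$ gives
\begin{equation}
 \vev{\Xi\,O}_\alpha=0.
 \label{Xi}
\end{equation}

For a derivation $v$, put $\tilde vO=vO+i(vW_N)O=e^{-iW_N}v(e^{iW_N}O)$. The
Ward identity says that $\vev{\tilde sO'}=0$ for any $O'$. The derivation
$\rho'$ shifts some fields linearly by others, so $\vev{\tilde\rho'O'}=0$ as
well. Since $\tilde\delta'=\tilde s\tilde\rho'+\tilde\rho'\tilde s$, we have
\[
 \vev{\delta'O}_\alpha=-i\vev{(\delta'W_N)O}_\alpha .
\]
With (\ref{rem}) and (\ref{Xi}) this gives
\begin{equation}
 \frac{d}{d\alpha}\vev{O}_\alpha=i\vev{(\partial_\alpha W_N)O}_\alpha
   =\vev{\delta O}_\alpha .
 \label{flow}
\end{equation}
The case $O=1$ shows that the normalization does not depend on $\alpha$.
Equation (\ref{flow}) applies to $U_tO$ at each order in $\lambda$. It follows
that $\vev{U_tO}_{\alpha+\tau-t}$ is independent of $t$. Comparing $t=0$ with
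$t=\tau$ proves (c).
\end{proof}

Combining (b) and (c), we obtain
\begin{equation}
 \vev{O(\hat\varphi,\hat B,\hat c,\hat c_*)}_\alpha
 =\vev{O(\varphi,B,c,c_*)}^{\rm st}_{a(\alpha+\tau)} .
 \label{embed}
\end{equation}
The Type II theory at one fixed $\alpha$ thus contains the interacting fields
of every standard gauge $a\in\mathbb R$ as local operators. The Type I theory
contains those with $\varepsilon a\ge0$. If $sO=0$, then (\ref{cartan}) gives
\begin{equation}
 U_\tau O-O=s\int_0^\tau\rho\,U_tO\,dt ,
\end{equation}
so the versions of an observable in different gauges differ by an explicit
BRST exact operator.

We finally check that the gaugeons add no physical state to the Fock space on
which the perturbation theory is built, namely that of the theory at
$\lambda=0$. Let $\cV_1$ be its one-particle space. Let $\cV_-$ be the subspace
created by $Y_{*n}$ and $K_{*n}$ with $n\geq1$, and $\cV_0\supset\cV_-$ the
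subspace created by these fields together with $\varphi,B,c,c_*$. Both
subspaces are preserved by $Q_{\rm B}$.

The free field equations are triangular:
\begin{enumerate}
\item $Y_{*n}$ and $K_{*n}$ obey the same homogeneous equation.
\item The usual fields obey the standard equations up to terms in $Y_{*1}$.
\item $\Delta_0Y_n$ and $\Delta_0K_n$ vanish up to terms in $B$ and $Y_{*1}$.
\end{enumerate}
By (A3), a solution of the earlier equations extends to the later ones.
Therefore $\cV_-$, $\cV_0/\cV_-$ and $\cV_1/\cV_0$ are the one-particle spaces
of the three homogeneous systems.

On $\cV_-$ the charge maps the $K_*$ modes bijectively onto the $Y_*$ modes. On
$\cV_1/\cV_0$ it maps the $Y$ modes bijectively onto the $K$ modes. These two
spaces have no cohomology, so
\[
 H(\cV_1)\cong H(\cV_0)\cong H(\cV_0/\cV_-).
\]
The propagators of \S3.1 show that $\cV_-$ is orthogonal to $\cV_0$ and that
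$\cV_0/\cV_-$ carries the standard inner product. The cohomology of a Fock
space is the Fock space over the one-particle cohomology, as in the quartet
mechanism \cite{KO}. We conclude that
${\cal H}_{\rm phys}\cong{\cal H}^{\rm st}_{\rm phys}$, with the same inner
product.

\section{Necessity of infinitely many gaugeons}

By (\ref{Fn}),
$F(\hat\varphi)=F(\varphi)+\sum_{n\ge1}\tau^n\lambda^{n-1}F_n/n!$. The gaugeon
equations (\ref{eom}) therefore imply $F(\hat\varphi)=F(\varphi)+\tau J$. For
the gravitino parameter this reads
\begin{equation}
 F(\hat\varphi)=F(\varphi)+\tau\,(0,\,0,\,\ds\beta),
 \label{shift}
\end{equation}
where $\beta=i\varepsilon(Y_{*1}+\alpha B)$ or $\beta=iB/2$. No field equation
for $\varphi$ or $\beta$ has been used. Relation (\ref{shift}) is the mechanism
by which a gaugeon changes the gauge condition. In the free theory it follows
from the single equation $\Box Y=\ds\beta$ \cite{EK}. We show that in
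supergravity it does not follow from any finite system.

We set $\kappa=1$. In this section a local function is a formal power series in
the fields without constant term, each order of which is a differential
polynomial with constant coefficients. A \emph{finite gaugeon system} consists
of
\begin{itemize}
\item fields $X=(X^1,\dots,X^m)$ of any spin and statistics;
\item $m$ local equations $E(\varphi,\beta,X)=0$, whose part linear in $X$ is
${\cal D}(\partial)X$ with $\det{\cal D}\not\equiv0$;
\item local functions $\hat\varphi_\tau(\varphi,\beta,X)$ for $\tau$ in a set
$T\subset\mathbb R$.
\end{itemize}
We require that, on every perturbative solution of $E=0$, $\hat\varphi_\tau$
satisfy (\ref{shift}) and be a gauge transform of $\varphi$, with a parameter
that is again a perturbation series. The dependence on $\tau$ is arbitrary,
and no Lagrangian or BRST symmetry is assumed.

\begin{theorem}\label{th3}
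In $N=1$ supergravity with the gauge functions (\ref{F}), the set $T$ of any
finite gaugeon system is finite.
\end{theorem}

To prove this we take $\varphi=0$ and
\begin{equation}
 \beta=\sum_{j=1}^n\zeta_j\,b_j\,e^{ik_j\cdot x}.
\end{equation}
Here the $\zeta_j$ are independent Grassmann constants and the $b_j$ are
numerical spinors. For $I\subset\{1,\dots,n\}$ put $k_I=\sum_{j\in I}k_j$. A
subscript $I$ on a field denotes the coefficient of
$e^{ik_I\cdot x}\prod_{j\in I}\zeta_j$. We write $[j]=\{1,\dots,j\}$ and
$p_j=k_{[j]}$.

A gauge transform of $\varphi=0$ has the form
\begin{equation}
 \hat\varphi=R_0(u)+\tfrac12R_1(R_0(u),u)+O(u^3),
 \label{orbit}
\end{equation}
with all terms local in $u$. Equation (\ref{shift}) expresses $\Delta_0u_I$
through the source and the $u_{I'}$ with $I'\subsetneq I$. At generic momenta
it thus determines $u_I$ uniquely as a sum of tree diagrams. By (\ref{D0}),
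$u_I$ is a rational function with at most simple poles at $k_{I'}^2=0$,
$I'\subset I$. It is proportional to $\tau^{|I|}$. Its only nonzero component
is $\theta$ when $|I|$ is odd, and only $\xi$ and $\omega$ occur when $|I|$ is
even.

\begin{lemma}\label{lem3}
Let $\tau=1$, let $n\ge3$ be odd, and let $p\neq0$ be a null vector. For
suitable $b_j$, the value of $p_n^2\,\theta_{[n]}$ at $p_n=p$ is a nonzero
rational function of $k_1,\dots,k_{n-1}$.
\end{lemma}

\begin{proof}
Choose $p_1$ non-null and $p_2,\dots,p_{n-1}$ null, but otherwise generic, and
put $p_n=p$. Then $p_{j-1}\cdot p_j\ne0$ for all $j\geq2$. If $I$ is not of the
form $[j]$, then $k_I$ is a signed sum of at least two of the $p_j$, and
$k_I^2\neq0$. In particular $k_j^2\ne0$, so the spinors $t_j=\theta_{\{j\}}$ can
be given arbitrary values by the choice of $b_j$. It is enough to show that
\[
 v_j=\lim\ p_2^2\,p_3^2\cdots p_j^2\;u_{[j]}
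\]
can be made nonzero for $j=n$, the limit being taken to the chosen momenta.

Only a tree containing all the lines $[2],\dots,[j]$ contributes to $v_j$.
Hence $v_j$ arises from $v_{j-1}$ and $t_j$ through the quadratic term of
(\ref{orbit}). Two remarks simplify this vertex. First, a term $R_0(u')$ with
$u'$ a local bilinear can be dropped: since $F(R_0(u'))=\Delta_0u'$, it gives no
pole at $p_j^2=0$. Second, closure of the algebra says that
$R_1(R_0(u_1),u_2)-R_1(R_0(u_2),u_1)$ is such a term. We may therefore take the
vertex to be
\[
 R_1\big(R_0(t_j),\,v_{j-1}\big).
\]
This is the action of $v_{j-1}$ on the gravitino $\psi_\mu=ik_{j\mu}t_j$, and
it involves only the terms displayed in (\ref{R}). Below, $\propto$ means
equality up to a nonzero constant.

\emph{Even $j$.} Here $v_{j-1}$ is a spinor $r$. The vertex is
$h_{a\mu}\propto y_ak_{j\mu}$ with $y_a=\bar r\gamma_at_j$. By (\ref{F}) and
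(\ref{D0}), the $\xi$ component $w$ of $v_j$ and its $\omega$ component are
\begin{align}
 w_\nu&\propto(p_j\cdot y)\,k_{j\nu}+(p_j\cdot k_j)\,y_\nu
        -(y\cdot k_j)\,p_{j\nu},\nonumber\\
 \omega_{ab}&\propto p_{ja}w_b-p_{jb}w_a .
\end{align}
Using $p_j^2=0$ and $k_j=p_j-p_{j-1}$, we find
\begin{equation}
 p_j\cdot w\propto(p_j\cdot p_{j-1})\;\bar r\,\slashed p_j\,t_j .
 \label{even}
\end{equation}
If $\slashed p_jr\neq0$, we can choose $t_j$ so that $p_j\cdot w\neq0$.

\emph{Odd $j\ge3$.} Here $v_{j-1}=(w,\omega)$, with null momentum $q=p_{j-1}$.
The terms with $\xi$ in (\ref{R}) combine to
$\partial_\mu(\xi^\nu\partial_\nu\theta)$ and can be dropped. The Lorentz term
gives
\begin{equation}
 v_j\propto\slashed p_j\,\slashed k_j\,[\slashed q,\slashed w]\,t_j
  =-\slashed p_j\,\slashed q\,[\slashed q,\slashed w]\,t_j
  =2\,(q\cdot w)\,\slashed p_j\,\slashed q\,t_j .
 \label{odd}
\end{equation}
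The matrix $\slashed p_j\slashed q$ has trace $4p_j\cdot q\ne0$. If
$q\cdot w\neq0$, we can therefore choose $t_j$ so that $v_j\neq0$. Moreover
$\slashed p_jv_j=0$, so for $j<n$
\[
 \slashed p_j\slashed p_{j+1}v_j=2(p_j\cdot p_{j+1})\,v_j\neq0 .
\]
Thus $\slashed p_{j+1}v_j\ne0$, as the next even step requires.

We start with any $v_1=t_1$ such that $\slashed p_2t_1\ne0$. Applying
(\ref{even}) and (\ref{odd}) alternately gives $v_n\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Fix a null vector $p\neq0$ and a line $p(z)=p+zl$, with $p\cdot l\ne0$, on
which $\det{\cal D}(ip(z))$ does not vanish identically. Let $d$ be the order
of its zero at $z=0$. These choices do not depend on $n$.

For odd $n\geq3$ put $p_n=p(z)$, with $k_1,\dots,k_{n-1}$ fixed and generic.
Then $u_I$ and $X_I$ are regular at $z=0$ for all proper subsets $I$ of $[n]$.
By (\ref{orbit}),
\[
 \hat\psi_{\mu,[n]}=ip_\mu(z)\,\theta_{[n]}+\text{regular}.
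\]
By Lemma \ref{lem3}, the residue of this quantity at $z=0$ is $\tau^n$ times a
nonzero vector-spinor.

We compute the same residue from $X$. The equation $E=0$ says that
${\cal D}(ip(z))X_{[n]}$ is regular at $z=0$. Hence
\[
 X_{[n]}=\sum_{j=1}^{d}z^{-j}x_{n,j}+\text{regular},
\]
with coefficients $x_{n,j}$ independent of $\tau$. Let $C_\tau(\partial)X$ be
the part of $\hat\psi_\mu$ linear in $X$, and expand
$C_\tau(ip(z))=\sum_jz^jC_{\tau,j}$. All other terms of $\hat\psi_{\mu,[n]}$
involve only proper subsets of $[n]$ and are regular. The residue is therefore
\[
 \sum_{j=1}^dC_{\tau,j-1}\,x_{n,j}.
\]

Thus, for every odd $n\ge3$, the function $\tau^n$ on $T$ is a linear
combination of the entries of $C_{\tau,0},\dots,C_{\tau,d-1}$. There are $16md$
such entries, independently of $n$. On an infinite set the functions
$\tau^3,\tau^5,\dots$ are linearly independent, so $T$ is finite.
\end{proof}

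\section{Comments and discussion}

\subsection{Yang-Mills theory}

Take $F=\partial^\mu A_\mu$, $M=1$ and $M_0=0$, and let $\kappa$ be the gauge
coupling. Theorems \ref{th1} and \ref{th2} then give a gaugeon formalism that
preserves the rigid gauge symmetry and, for Type II, contains all the linear
covariant gauges exactly. Dimensional regularization has the properties assumed
in \S4.

Theorem \ref{th3} also holds for any semisimple gauge algebra, with
$\tau\beta$ on the right of (\ref{shift}). One uses commuting constants with
$\zeta_j^2=0$, and the two steps of Lemma \ref{lem3} are replaced by
\[
 v_j\propto(p_j\cdot p_{j-1})\,[t_j,v_{j-1}] .
\]
This can be kept nonzero because the algebra has no center. The rest of the
proof is unchanged. The earlier formalisms with finitely many fields avoid the
theorem in two different ways. Those of Refs.~\cite{YM,KSE} give up the
standard gauge condition, and that of Ref.~\cite{S} keeps only two gauges.

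\subsection{Several gauge parameters}

The graviton and gravitino parameters can be shifted independently. Replace
$aM$ by $\sum_{i=1}^k\alpha_iM_i$. Label the quartets by nonempty words
$\mathsf w$ in the letters $1,\dots,k$, and let the empty word label $c_*$, $B$
and $F$. Define
\[
 \rho_ic=Y_i,\qquad \rho_iK_{\mathsf w}=\lambda Y_{i\mathsf w},\qquad
 \rho_iY_{*\,i\mathsf w}=-\lambda_{|\mathsf w|}K_{*\mathsf w},
\]
with $\rho_i=0$ on all other fields. Put $\delta_i=s\rho_i+\rho_is$ and
$\delta_iF_{\mathsf w}=\lambda_{|\mathsf w|}F_{i\mathsf w}$, and take
\[
 \Psi=\sum_{\mathsf w}K_{*\mathsf w}\cdot F_{\mathsf w}
   +\tfrac12\,c_*\cdot M_0B
   +\tfrac12\sum_i(K_{*i}+\alpha_ic_*)\cdot M_iB .
\]
The cancellation (\ref{tele}) gives
$(\partial/\partial\alpha_i+\delta_i)\Psi=0$ for each $i$. The proofs of
Theorems \ref{th1} and \ref{th2} apply with the length of a word as its level,
the operator $A$ of Lemma \ref{lem2} being a matrix on the words of length $N$.
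Thus $e^{\tau\delta_i}$ shifts $\alpha_i$ and no other parameter.

\subsection{Scope of the results}

Theorem \ref{th1} is an algebraic identity and Theorem \ref{th3} concerns
classical perturbation series, so neither depends on a regularization. Beyond
tree level, Theorem \ref{th2}(c) and (\ref{embed}) rely on the BRST Ward
identity, as does the usual proof of gauge independence. We have not
constructed an invariant regularization of supergravity, and we have not
studied renormalization or nonperturbative questions such as Gribov copies.
Theories whose algebra closes only on shell, and theories that need ghosts for
ghosts, do not satisfy our assumptions and remain to be treated.

\end{document}
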